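# Group testing digit by digit: a short proof of the bit-mixing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondorf, Chen, Scarlett, Yu and Zhao proved that $k$ defectives among $n$ items can be found with $O(k\log n)$ non-adaptive tests and $O(k^2\log k\log n)$ decoding time. We give a one-page proof with the same error probability, smaller constants and a worst-case time bound. Items are written in base $q\approx k\ln k$, and each digit is found by trying all $q$ values. The analysis consists of three union bounds, none of which involves $n$. It uses no concentration inequality, coding theorem, hash family or induction.

## 1. The theorem and its known proofs

Write $[m]=\{0,\dots,m-1\}$. An unknown set $K\subseteq[n]$ of *defectives* has size at most $k$, where $1\le k\le n$. A *test* is a subset of $[n]$. Its outcome is 1 (positive) if it meets $K$, and 0 (negative) otherwise. A *scheme* chooses all its tests in advance, at random, and then tries to decode $K$ exactly. Error bounds must hold for every fixed $K$. Time is counted in word operations.

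**Theorem A** ([1, Theorem 1]). *Let $k\to\infty$, with arbitrary dependence on $n$. There is a scheme with error probability at most $1/\ln k$ that uses at most*

$$
12k\max\Big\{\frac{\ell+1}{\ell}\log_2 n,\ 50(\ell+1)\ln k\Big\}(1+o(1)) \tag{1}
$$

*tests. With probability at least $1-1/\ln k$, its decoding time is $O(k^2\log k\log n)$.*

The scheme of [1] is called *bit-mixing coding* (BMC). It uses the expander-based erasure codes of Alon and Luby [2], and the constant $\ell\ge2$ is the number of bits in a code symbol. Most of the proof goes into constructing a "low collision set" with Chernoff and Bernstein bounds. The earlier schemes GROTESQUE [3] and SAFFRON [4] needed $O(k\log k\log n)$ tests for exact recovery.

The best later result is *fast binary splitting*, found independently by Price and Scarlett [5] and by Cheraghchi and Nakos [6]. It achieves $O(k\log n)$ tests and $O(k\log n)$ time. Wang, Gabrys and Guruswami [7] gave a compact analysis of it and improved its constant. This is the simplest earlier route I know to the asymptotic guarantees of Theorem A, and Section 5 compares it with ours. Guruswami and Wang [8] gave another scheme, based on Reed–Solomon codes. It uses $O(k\log n)$ tests and $k\operatorname{polylog} n$ time when $\log k\le(\log n)^{1-\Omega(1)}$.

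## 2. What is new

We prove the following statement from scratch. Theorem A follows by taking $q=\lceil k\ln k\rceil$.

**Theorem 1.** *For every integer $q\ge\max\{k,2\}$ there is a scheme with*

$$
t=(k+1)\,\lceil 6e\ln q\rceil\,\big(\lceil\log_q n\rceil+1\big)
$$

*tests, error probability at most $k/q$, and worst-case decoding time $O(qt)$.*

The schemes of [3, 4] form $O(k\log k)$ pools and spend a test on each *bit* of the index in each pool. We spend one test on each *base-$q$ digit*, which saves the factor $\log k$. A pool then reveals only one bit about a digit. However, a defective is alone in about $\log q$ pools, and together these determine the digit.

Three ingredients are borrowed:

- Reading an index from a pool with one defective is from [3, 4].
- Identifying short random labels first, and then ignoring collisions, is from [1].
- Cutting an index into pieces tied together by a hash appears in [8, 9].

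The new step is to use the same pools and the same small random table for every digit position. (In coding language, this interleaves one short random code.) A single event then guarantees that *all* positions are decoded correctly, however many there are. To my knowledge, this proof has not appeared before.

## 3. Proof of Theorem 1

Put $w=\lceil 6e\ln q\rceil$ and $d=\lceil\log_q n\rceil$. Let $x_1,\dots,x_d\in[q]$ be the base-$q$ digits of an item $x$.

### Tests

Give each item $x$ a *label* $g(x)\in[kq]$. In each *round* $r=1,\dots,w$, give each label $c$ a *bin* $h_r(c)\in[k+1]$, and give each digit value $u\in[q]$ a *bit* $f_r(u)\in\{0,1\}$. All these choices are uniform and independent.

For every round $r$ and bin $b$, test the pool

$$
P(r,b)=\{x: h_r(g(x))=b\}
$$

and its $d$ subsets

$$
P_i(r,b)=\{x\in P(r,b): f_r(x_i)=1\},\qquad i=1,\dots,d .
$$

This makes $(k+1)w(d+1)=t$ tests.

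### Decoder

1. List the labels $c$ for which $P(r,h_r(c))$ is positive in every round. Give up if there are more than $k$.
2. For each listed $c$, let $R(c)$ be the set of rounds in which no other listed label shares its bin. For each position $i$, find the first $u\in[q]$ such that
$$
f_r(u)=\text{outcome of }P_i(r,h_r(c))\qquad\text{for all }r\in R(c). \tag{2}
$$
Give up if there is none. Output the item with these $d$ digits.

Step 1 takes time $O(kqw)$. Computing the sets $R(c)$ takes $O(k^2w)$, and the digit searches take $O(kdqw)$. Since $k\le q$, the total is $O(qt)$.

### Correctness

Let $C=g(K)$. Say that round $r$ *isolates* a label $c\in[kq]$ if $h_r(c)\ne h_r(c')$ for all $c'\in C\setminus\{c\}$. Consider three conditions.

- **(a)** The defectives have distinct labels.
- **(b)** Every label is isolated in some round.
- **(c)** For every $c\in C$ and all distinct $u,v\in[q]$, some round $r$ isolates $c$ and has $f_r(u)\ne f_r(v)$.

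Suppose all three hold. Every pool of a label in $C$ is positive. A label outside $C$ has a negative pool in any round that isolates it. By (b), Step 1 therefore lists exactly $C$, and $R(c)$ is the set of rounds that isolate $c$.

By (a), each $c\in C$ belongs to exactly one defective $x$. For $r\in R(c)$, this $x$ is the only defective in $P(r,h_r(c))$, so the outcome in (2) is $f_r(x_i)$. Thus $u=x_i$ satisfies (2), and by (c) no other value does. The decoder outputs $K$.

### Error probability

Condition (a) fails with probability at most $\binom k2/(kq)$.

Now fix $g$. A round isolates a given label with probability at least $(1+1/k)^{-k}\ge 1/e$. Independently of that, it has $f_r(u)\neq f_r(v)$ with probability $1/2$. The rounds are independent. Taking union bounds, and using $1-z\le e^{-z}$ and $w\ge 6e\ln q$, we get

$$
\Pr[\text{(b) fails}]\le kq\Big(1-\frac1e\Big)^{w}\le kq\cdot q^{-6}\le\frac1{2q},
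$$

$$
\Pr[\text{(c) fails}]\le k\binom q2\Big(1-\frac1{2e}\Big)^{w}\le \frac{kq^2}{2}\cdot q^{-3}=\frac{k}{2q}.
$$

The error probability is at most $\dfrac{k-1}{2q}+\dfrac1{2q}+\dfrac k{2q}=\dfrac kq$. ∎

## 4. Theorem 1 implies Theorem A

Let $k\ge3$ and $q=\lceil k\ln k\rceil$. The error probability is at most $1/\ln k$. As $k\to\infty$, uniformly in $n$,

$$
t\le(k+1)(6e\ln q+1)(\log_q n+2)=(1+o(1))\,6ek\,(\ln n+2\ln k).
$$

Since $6e\ln2<11.4$ and $12e<33$, for large $k$ this gives

$$
t\le 11.4\,k\log_2 n+33\,k\ln k .
$$

A maximum is at least any weighted average. With weights $\frac{\ell}{\ell+1}$ and $\frac1{\ell+1}$, the main term of (1) is at least $12k\log_2n+600k\ln k$. So our bound is smaller for every $\ell$. The decoding time is always $O(qt)=O(k^2\log k\log n)$. ∎

Other values of $q$ give the two variants in [1, Section III-G and Appendix B], still with $O(k\log n)$ tests:

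- For fixed $\tau>0$, taking $q=\lceil k^{1+\tau}\rceil$ gives error at most $k^{-\tau}$ and time $O(k^{2+\tau}\log n)$.
- For bounded $k$, taking $q=\lceil k\ln n\rceil$ gives error at most $1/\ln n$ and time $O(\log^2n)$.

As in BMC, the decoder never reads the labelling $g$. It needs only the tables $h_r$ and $f_r$, which have $(k+1)qw$ entries in total.

## 5. Comparison with earlier proofs

Compared with [1], the proof needs neither the low collision set nor the linear-time erasure code. It never counts how many rounds isolate a label. It asks only that one suitable round exist, which is why no tail bound is needed.

Binary splitting searches a tree of depth about $\log_2 n$, in which false candidates produce further false candidates. Its analyses must control that process:

- The proof in [5] uses the total progeny of a branching process and sub-exponential concentration.
- The proof in [6] counts subtrees with Catalan numbers.
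- The proof in [7] iterates generating functions.

Each then removes the surviving false candidates with further tests.

For the time bound of Theorem A, one could shorten these arguments to the first-moment estimates of [5, 7] and Markov's inequality. That version must still follow a random list through all the levels, analyse the clean-up stage, and bound a random running time. Its decoder also needs either a hash family or a table of size $\Omega(n)$.

Our proof has none of these parts. The running time is read off the loops, and each probability is that of one collision or of $w$ independent failures. The gain is in simplicity: binary splitting remains the faster algorithm.

The two appendices are complements. Nothing above depends on them.

## Appendix A. The original BMC algorithm

Theorem 1 of [1] is phrased as a guarantee for BMC itself. The notion of isolation gives a short proof for that algorithm too, with its original parameters. As in [1], we ignore rounding.

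**The algorithm.** Set

$$
\delta=\frac1{k\ln k},\qquad M=\frac{2k}{\delta},\qquad w=\max\Big\{\frac3\ell\log_2n,\ 70\ln\frac k\delta\Big\}.
$$

BMC has $M$ labels and $w$ rounds of $4k$ bins. Its "masking strings" are the sequences $(h_1(c),\dots,h_w(c))$, drawn uniformly and independently and then fixed. Items receive independent uniform labels.

By hypothesis, BMC is given a code with $n$ words of length $w$ over $\ell$-bit symbols that corrects any $w/2$ erasures in time $O(w)$. Each pool is tested once, and $\ell$ further tests record the bitwise OR of the $r$-th code symbols of its defectives. The decoder lists the labels whose pools are all positive. For each, it erases the rounds outside $R(c)$ and decodes.

There are $4kw(\ell+1)$ tests. This is within (1), because $70\ln(k/\delta)=(140+o(1))\ln k$.

**Analysis.** Call a set $C$ of at most $k$ labels *good* if, relative to $C$, every label in $[M]$ is isolated in at least $w/2$ rounds. Subsets of good sets are good.

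Suppose the defectives have distinct labels that form a good set. Then exactly their labels are listed, and each of their codewords has at most $w/2$ erasures. So BMC succeeds, in time $O(Mw+k^2w)=O(k^2\log k\log n)$.

Fix $C$ and $c$, and let $X$ count the rounds that do not isolate $c$. It is a sum of $w$ independent indicators, each of mean at most $1/4$. Hence

$$
\Pr[X>w/2]\le 3^{-w/2}\,\mathbb E\,3^X\le 3^{-w/2}(3/2)^w=(3/4)^{w/2}\le(\delta/k)^{10}.
$$

So $C$ fails to be good with probability at most $M(\delta/k)^{10}=o(\delta)$. By Markov's inequality, with probability $1-o(1)$ the masking strings make all but a $\delta$ fraction of the $k$-sets good. Fix any such strings.

Given $K$, pad its labels to a list of $k$ independent uniform labels. They repeat with probability at most $\binom k2/M\le 1/(4\ln k)$. Conditioned on having no repeat, they form a uniform $k$-set. The failure probability is therefore at most $1/(4\ln k)+\delta\le1/\ln k$. ∎

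## Appendix B. Noisy tests

Section V of [1] sketches an extension, without a formal statement, in which each outcome is flipped independently with a fixed probability $\xi$. Our scheme extends to every $\xi<1/2$.

**Proposition.** *Let $q\ge\max\{k,2\}$ be a power of two. Under this noise there is a scheme with $t=O_\xi(k\log(nq))$ tests, decoding time $O(qt)$ and error probability $O(k/q)$.*

Taking $q=\Theta(k\log k)$ recovers the scaling of Theorem A.

*Proof.* We use Spielman's theorem [10]: there is a constant $\gamma>0$ such that $m$-bit messages can be encoded in $N=O(m)$ bits and decoded from any $\gamma N$ errors in time $O(m)$.

Take $m=\lceil\log_2(nq)\rceil$. Let $x_1,\dots,x_d$ now be the digits of the *encoding* of $x$, where $d=\lceil N/\log_2q\rceil\le 2N/\log_2 q$. Then $x$ can be recovered whenever at most $\gamma d/2$ digits are wrong.

Put $\theta=(1-2\xi)/(2e)$ and $w=\lceil4\theta^{-2}\ln q\rceil$, and use the tests of Section 3. Fix a labelling $g$ that satisfies (a).

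In Step 1, list $c$ if at most $(\xi+\theta)w$ of its pools read negative. Each does so independently, with probability $\xi$ if $c\in C$ and at least $\xi+2\theta$ otherwise. By Hoeffding's inequality, the list differs from $C$ with probability at most $kq\,e^{-2\theta^2w}\le kq^{-7}$.

In Step 2, choose the digit that satisfies the most equations in (2). It suffices to analyse this step as if it were given the list $C$. Fix a defective $x$, a position $i$ and a value $u\ne x_i$. The score of $x_i$ minus the score of $u$ is a sum of $w$ independent terms in $[-1,1]$, each of mean at least $\theta$. By Hoeffding's inequality, it is non-positive with probability at most $e^{-\theta^2w/2}\le q^{-2}$.

Each digit is therefore wrong with probability at most $1/q$. By Markov's inequality, a given defective has more than $\gamma d/2$ wrong digits with probability at most $2/(\gamma q)$. Summing over the defectives, and adding the failure probabilities of (a) and Step 1, gives $O(k/q)$. The tests and time are counted as before, with $O(km)$ extra time for the code. ∎
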